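\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm_intro}{Theorem}
\newtheorem{quest_intro}[thm_intro]{Question}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Central extensions and permutations of the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frigerio and Sisto proved that a quasi-isometrically trivial central extension of a finitely generated group can have unbounded Euler class, and Ascari and Milizia later found a finitely presented example. Both proofs go through an isoperimetric inequality in an aspherical complex. We give a short, elementary proof of both results. It consists in letting a central extension of the Ascari--Milizia group act on the set $\Z^2$ by sliding and permuting rows.
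\end{abstract}

\maketitle

\section{Introduction}

Consider a finitely generated group $G$ and a central extension
\begin{equation}\label{ext:eq}
1\longrightarrow \Z\longrightarrow E\stackrel{\pi}{\longrightarrow} G\longrightarrow 1\ .
\end{equation}
Its \emph{Euler class} in $H^2(G,\Z)$ is called \emph{bounded} if some cocycle representing it takes only finitely many values. The extension is called \emph{quasi-isometrically trivial} if there is a quasi-isometry $f\colon E\to \Z\times G$ whose second component stays at bounded distance from $\pi$.

By a result of Gersten~\cite{Ger92}, the first property implies the second. Neumann and Reeves~\cite{NR96,NR97} asked about the converse:

\begin{quest_intro}\label{main:quest}
If the extension~\eqref{ext:eq} is quasi-isometrically trivial, must its Euler class be bounded?
\end{quest_intro}

In the terminology of~\cite{FS23}, a group has \emph{Property QITB} when the answer is positive for all its central extensions with finitely generated kernel. Frigerio and Sisto~\cite{FS23} constructed a finitely generated group without this property, and Ascari and Milizia~\cite{AM24} a finitely presented one. The purpose of this note is to give a simple proof of their results:

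\begin{thm_intro}[{\cite{FS23,AM24}}]\label{main:thm}
Some finitely generated group $G$ has a central extension by $\Z$ which is quasi-isometrically trivial and has unbounded Euler class. Moreover, $G$ can be chosen to be finitely presented.
\end{thm_intro}

In both papers the hard step is quasi-isometric triviality. It is translated into the vanishing of a class in $\ell^\infty$-cohomology and then, by a theorem of Milizia~\cite{Mil}, into a linear isoperimetric inequality in the universal cover of a classifying space. The inequality is proved by small cancellation theory in~\cite{FS23}, and by means of normal forms and projections in a tree of spaces in~\cite{AM24}.

We keep the group of Ascari and Milizia, and replace this entire step by an action of $E$ on $\Z^2$. The only thing to check is that five permutations satisfy the defining relations of $E$, and the quasi-isometry is then given by a formula. Nothing beyond the definition of the Euler class is assumed.

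\subsection*{Weakly bounded cocycles}
A cocycle $\omega\colon G^2\to\Z$ is \emph{weakly bounded} if $\omega(\,\cdot\,,g)$ is a bounded function for each $g\in G$. Our formula also yields an explicit cocycle for the cohomological version of Theorem~\ref{main:thm}:

\begin{cor_intro}[{\cite{AM24}}]\label{weak:cor}
Some finitely presented group $G$ carries a weakly bounded cocycle whose class in $H^2(G,\Z)$ is not bounded.
\end{cor_intro}

As shown in~\cite{FS23}, the existence of such a group disproves Gromov's conjecture~\cite{Gro93} on bounded primitives of $2$-forms. Ascari and Milizia also prove that their group is CAT(0) and of type F. We neither use nor reprove these facts.

\subsection*{Related work}
The group $G$ below, and the commutator identity behind Lemma~\ref{powers:lemma}, come from~\cite{AM24}. Our action is a discrete relative of a construction of Mann~\cite{Man20}. She proved that Euler classes of homeomorphism groups of Seifert manifolds are unbounded, by writing a rotation of the fibres as a product of three commutators. Each commutator involves a rotation by an amount depending on the fibre, and a map which moves the fibres around. Measuring the displacement of a point, as we do in Lemma~\ref{action:lemma}, is also a known device: Gal and K\k{e}dra~\cite{GK11} use it to define a cocycle on homeomorphism groups and to find undistorted elements. In higher degrees, Maruyama~\cite{Mar26} has recently shown that the Euler classes of foliated sphere bundles are weakly bounded. What we add is the action of Lemma~\ref{grid:lemma}, and the observation that it suffices to settle Question~\ref{main:quest}.

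\subsection*{Plan of the paper}
Section~\ref{prelim:sec} proves an obstruction to boundedness and a criterion for quasi-isometric triviality. Section~\ref{counter:sec} applies both to the same extension.

\section{Preliminaries}\label{prelim:sec}

\subsection*{Notation}
Groups act on the left, and $[u,v]=uvu^{-1}v^{-1}$. Given an extension as in~\eqref{ext:eq}, we write $z\in E$ for the image of $1\in\Z$.

\subsection*{Bounded Euler classes}
A set-theoretic section $s\colon G\to E$ of $\pi$ determines a cocycle $\omega_s\colon G^2\to \Z$ by the rule
$$
s(g)s(g')=z^{\omega_s(g,g')}s(gg')\ ,
$$
and the Euler class is the class of $\omega_s$. Replacing $s(g)$ by $z^{c(g)}s(g)$ adds the coboundary of $c$ to $\omega_s$, so every representative of the Euler class arises from a section. The next lemma is a standard estimate of Milnor--Wood type~\cite{Mil58,Woo71}.

\begin{lemma}\label{bounded:lemma}
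If $z^n$ is a product of two commutators in $E$ for every $n\geq 1$, then the Euler class of~\eqref{ext:eq} is not bounded.
\end{lemma}
\begin{proof}
Suppose that $|\omega_s|\leq D$ for some section $s$, and define $\phi\colon E\to\Z$ by $e=z^{\phi(e)}s(\pi(e))$. Then $\phi(z^n)=n+\phi(1)$, and
$$
|\phi(ee')-\phi(e)-\phi(e')|=|\omega_s(\pi(e),\pi(e'))|\leq D\qquad\text{for all } e,e'\in E\ .
$$
In particular $|\phi(1)|\leq D$, and so $|\phi(e)+\phi(e^{-1})|\leq 2D$ for all $e$. A product of two commutators has eight factors, which form four pairs of mutually inverse elements. Hence $|\phi(z^n)|\leq 7D+4\cdot 2D$, and $n\leq 16D$ for every $n\geq 1$. This is absurd.
\end{proof}

\subsection*{Quasi-isometrically trivial extensions}
The following lemma is a variant, in terms of actions, of the Lipschitz section criterion of~\cite{NR96,KL01}.

\begin{lemma}\label{action:lemma}
Let $E$ be a group with a finite symmetric generating set $S$, and let $z\in S$ be central. Suppose that $E$ acts on the set $\Z^2$ in such a way that:
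\begin{enumerate}
\item $z$ acts as $(x,y)\mapsto (x+1,y)$;
\item each element of $S$ changes the first coordinate of each point by at most $1$.
\end{enumerate}
Then $\langle z\rangle\cong \Z$, and the central extension $\pi\colon E\to G=E/\langle z\rangle$ is quasi-isometrically trivial.
\end{lemma}
\begin{proof}
By (1), $z$ has infinite order. For $e\in E$, let $h(e)$ be minus the first coordinate of $e^{-1}\cdot(0,0)$. Since $(eu)^{-1}=u^{-1}e^{-1}$, the hypotheses give
\begin{equation}\label{h:eq}
h(ez^n)=h(e)+n\, ,\qquad |h(eu)-h(e)|\leq 1\qquad (e\in E,\ n\in\Z,\ u\in S)\ .
\end{equation}
Thus $h$ maps each coset of $\langle z\rangle$ bijectively onto $\Z$, and so
$$
f\colon E\to\Z\times G\, ,\qquad f(e)=(h(e),\pi(e))
$$
is a bijection with second component $\pi$.

Give $E$ the word metric of $S$, and give $\Z\times G$ the word metric of the generators $(\pm1,1)$ and $(0,\pi(u))$, $u\in S$. By~\eqref{h:eq}, $f$ is $2$-Lipschitz. Conversely, the neighbours of $f(e)$ in $\Z\times G$ are the points
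$$
(h(e)\pm 1,\pi(e))=f(ez^{\pm1})\qquad\text{and}\qquad (h(e),\pi(eu))=f\big(euz^{h(e)-h(eu)}\big)\ ,
$$
where $u\in S$. Their preimages lie within distance $2$ of $e$, again by~\eqref{h:eq}. So $f^{-1}$ is $2$-Lipschitz as well, and $f$ is a quasi-isometry.
\end{proof}

\section{A group without Property QITB}\label{counter:sec}

\begin{rem}
(The idea of the construction.) Sliding a set of rows of $\Z^2$ one step to the right is conjugate, by a permutation of the rows, to sliding a smaller set of rows. It follows that sliding the even rows is a commutator, and so is sliding the odd rows. Together they give the translation $z$. The same two row permutations work for slides by $n$ steps, so $z^n$ is also a product of two commutators. On the other hand, no generator moves a point horizontally by more than one step.
\end{rem}

\subsection{Description of the group}
Let $E$ be the group with generators $a_1,t_1,a_2,t_2,z$ and the following relations, in which $b_i$ stands for $[t_i,a_i]$:
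\begin{equation}\label{rel:eq}
z \text{ commutes with } a_1,t_1,a_2,t_2\, ,\qquad [t_1,b_1]=[t_2,b_2]=1\, ,\qquad b_1=zb_2\ .
\end{equation}
Let $S$ consist of the five generators and their inverses. The quotient
$$
G=E/\langle z\rangle=\big\langle\, a_1,t_1,a_2,t_2,b\ \big|\ [t_1,a_1]=[t_2,a_2]=b,\ [t_1,b]=[t_2,b]=1\,\big\rangle
$$
is the finitely presented group of~\cite{AM24}.

\subsection{Properties of the group}

\begin{lemma}\label{powers:lemma}
For every $n\geq 1$ we have $z^n=[t_1^n,a_1]\,[a_2,t_2^n]$ in $E$.
\end{lemma}
\begin{proof}
By definition, $a_it_i^{-1}a_i^{-1}=t_i^{-1}b_i$. As $t_i$ commutes with $b_i$, taking $n$-th powers gives $a_it_i^{-n}a_i^{-1}=t_i^{-n}b_i^n$, that is, $b_i^n=[t_i^n,a_i]$. As $z$ is central, $b_1=zb_2$ gives $z^n=b_1^nb_2^{-n}$.
\end{proof}

\begin{lemma}\label{grid:lemma}
The group $E$ has an action on $\Z^2$ satisfying conditions (1) and (2) of Lemma~\ref{action:lemma}.
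\end{lemma}
\begin{proof}
For a subset $A\subseteq\Z$ with indicator function $\mathbf 1_A$, and for a permutation $\sigma$ of $\Z$, define permutations of $\Z^2$ by
$$
\tau_A(x,y)=(x+\mathbf 1_A(y),\,y)\, ,\qquad \widehat\sigma(x,y)=(x,\sigma(y))\ .
$$
The maps $\tau_A$ commute with each other, $\tau_{A\sqcup B}=\tau_A\tau_B$, and $\widehat\sigma\,\tau_A\,\widehat\sigma^{-1}=\tau_{\sigma(A)}$.

Put $X_j=4\Z+j$. Any two infinite subsets of $\Z$ with infinite complements differ by a permutation of $\Z$, so we can choose permutations $\sigma_1,\sigma_2$ with
$$
\sigma_1(X_0\cup X_1\cup X_2)=X_1\, ,\qquad \sigma_2(X_2)=X_1\cup X_2\cup X_3\ .
$$
Now send
$$
t_1\mapsto \tau_{X_0\cup X_1\cup X_2}\, ,\qquad t_2\mapsto\tau_{X_2}\, ,\qquad a_i\mapsto\widehat\sigma_i\, ,\qquad z\mapsto \tau_{\Z}\ .
$$
Then
$$
b_1\mapsto \tau_{X_0\cup X_1\cup X_2}\,\tau_{X_1}^{-1}=\tau_{X_0\cup X_2}\, ,\qquad
b_2\mapsto \tau_{X_2}\,\tau_{X_1\cup X_2\cup X_3}^{-1}=\tau_{X_1\cup X_3}^{-1}\ .
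$$
The translation $\tau_\Z$ commutes with all these maps, the images of $t_i$ and $b_i$ commute, and $\tau_{X_0\cup X_2}=\tau_\Z\,\tau_{X_1\cup X_3}^{-1}$. Hence the relations~\eqref{rel:eq} are satisfied, and we have an action of $E$. Conditions (1) and (2) are immediate from the formulas for $\tau_A$ and $\widehat\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
By Lemmas~\ref{grid:lemma} and~\ref{action:lemma}, $E$ is a quasi-isometrically trivial central extension of the finitely presented group $G$ by $\langle z\rangle\cong\Z$. By Lemmas~\ref{powers:lemma} and~\ref{bounded:lemma}, its Euler class is not bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{weak:cor}]
Take $h$ as in the proof of Lemma~\ref{action:lemma}, and let $s(g)$ be the unique lift of $g\in G$ with $h(s(g))=0$. The class of $\omega_s$ is the Euler class, so it is not bounded. By~\eqref{h:eq},
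$$
\omega_s(g,g')=h\big(s(g)s(g')\big)=h\big(s(g)s(g')\big)-h\big(s(g)\big)\ ,
$$
and the absolute value of the right-hand side is at most the $S$-length of $s(g')$. This bound does not depend on $g$.
\end{proof}

\begin{thebibliography}{Man20}

\bibitem[AM24]{AM24}
D.~Ascari and F.~Milizia, \emph{Weakly bounded cohomology classes and a counterexample to a conjecture of Gromov}, Geom. Funct. Anal. \textbf{34} (2024); arXiv:2207.03972.

\bibitem[FS23]{FS23}
R.~Frigerio and A.~Sisto, \emph{Central extensions and bounded cohomology}, Ann. H. Lebesgue \textbf{6} (2023), 225--258.

\bibitem[Ger92]{Ger92}
S.~M. Gersten, \emph{Bounded cocycles and combings of groups}, Internat. J. Algebra Comput. \textbf{2} (1992), 307--326.

\bibitem[GK11]{GK11}
\'S.~R. Gal and J.~K\k{e}dra, \emph{On distortion in groups of homeomorphisms}, J. Mod. Dyn. \textbf{5} (2011); arXiv:1111.1449.

\bibitem[Gro93]{Gro93}
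M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2 (Sussex, 1991), London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem[KL01]{KL01}
B.~Kleiner and B.~Leeb, \emph{Groups quasi-isometric to symmetric spaces}, Comm. Anal. Geom. \textbf{9} (2001), 239--260.

\bibitem[Man20]{Man20}
K.~Mann, \emph{Unboundedness of some higher Euler classes}, Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1709.03359.

\bibitem[Mar26]{Mar26}
S.~Maruyama, \emph{Weak boundedness of characteristic classes for foliated sphere bundles}, arXiv:2612.03386.

\bibitem[Mil21]{Mil}
F.~Milizia, \emph{$\ell^\infty$-cohomology: amenability, relative hyperbolicity, isoperimetric inequalities and undecidability}, preprint, 2021.

\bibitem[Mil58]{Mil58}
J.~Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

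\bibitem[NR96]{NR96}
W.~D. Neumann and L.~Reeves, \emph{Regular cocycles and biautomatic structures}, Internat. J. Algebra Comput. \textbf{6} (1996), 313--324.

\bibitem[NR97]{NR97}
W.~D. Neumann and L.~Reeves, \emph{Central extensions of word hyperbolic groups}, Ann. of Math. (2) \textbf{145} (1997), 183--192.

\bibitem[Woo71]{Woo71}
J.~W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
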